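\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\IC}{IC}

\def\D{\mathbf{D}}
\def\R{\mathbf{R}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\CC{\mathbf{C}}
\def\HH{\mathbb{H}}
\def\TT{\mathbb{T}}
\def\WW{\mathbb{W}}
\def\id{{\rm id}}
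\def\wX{\widetilde{X}}
\def\wY{\widetilde{Y}}
\def\wE{\widetilde{\mathcal{E}}}

\title{Derived equivalence and the number of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that derived equivalent smooth complex projective varieties, of any dimension, have the same number of
first-order deformations and the same number of bivector fields. More generally, each summand of Hochschild
cohomology in degree at most two has a derived invariant dimension, even after twisting by a power of the
canonical bundle.
\end{abstract}

\maketitle

\section{Introduction}

We study how the individual summands of Hochschild cohomology behave under derived equivalence. The ground field
is $\CC$, and $\D(X)$ stands for the bounded derived category of coherent sheaves on $X$. For a smooth projective
variety $X$ and $m\in\ZZ$, the Hochschild-Kostant-Rosenberg theorem gives
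\begin{equation}\label{hkr}
\Ext^i_{X\times X}(\OO_\Delta,\Delta_*\omega_X^m)\simeq\bigoplus_{p+q=i}H^q(X,\wedge^pT_X\otimes\omega_X^m).
\end{equation}
Orlov \cite[Theorem 2.1.8]{orlov} proved that the left hand side is a derived invariant. The isomorphism induced
by an equivalence need not respect the summands. Setting
$$t^{p,q}_m(X):=\dim H^q(X,\wedge^pT_X\otimes\omega_X^m),$$
one is therefore left with the following problem.

\begin{question}\label{problem}
If $X$ and $Y$ are smooth projective varieties and $\D(X)\simeq\D(Y)$, is $t^{p,q}_m(X)=t^{p,q}_m(Y)$?
\end{question}

For $m=1$ this is the question, usually attributed to Kontsevich, of the invariance of Hodge numbers. We are
mainly interested in $m=0$, where it belongs to deformation theory. In degree $p+q=1$ it was answered by Popa and
Schnell \cite{PS}. In degree two, the spaces
$$H^2(X,\OO_X),\qquad H^1(X,T_X),\qquad H^0(X,\wedge^2T_X)$$
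parametrize the gerby, the classical and the noncommutative first-order deformations of $X$. Toda \cite{toda2}
showed that an equivalence extends to matching deformations of this generalized kind. However, a classical
deformation of $X$ can be matched with a non-classical one of $Y$, so it is not clear that $X$ and $Y$ have the
same number of moduli. We settle Question \ref{problem} in degree two, for all twists and in all dimensions.

\begin{theorem}\label{main}
If $X$ and $Y$ are derived equivalent smooth projective varieties, then $t^{p,q}_m(X)=t^{p,q}_m(Y)$ for all
$m\in\ZZ$ and all $p+q\le2$. In particular
$$h^1(X,T_X)=h^1(Y,T_Y)\quad\text{and}\quad h^0(X,\wedge^2T_X)=h^0(Y,\wedge^2T_Y),$$
and infinitesimal rigidity is a derived invariant.
\end{theorem}

The closest earlier results are due to Abuaf. Put $n=\dim X$. Refining the invariance of the topological
signature reported in \cite{antieau}, he proved in \cite{abuaf1} that $h^{n-2,0}$ and $h^{n-1,1}$ are derived
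invariants. This gives the case $m=1$ of Theorem \ref{main}, and hence the whole statement when $\omega_X$ is
trivial. In \cite{abuaf2} he proved the invariance of $t^{0,2}_0=h^{0,2}$. To our knowledge, the invariance of
$h^1(T_X)$ and of $h^0(\wedge^2T_X)$ was open for general $X$, and so was that of $h^1(\omega_X^m)$ and
$h^2(\omega_X^m)$ for $m\neq0,1$. Our proof also recovers the invariance of $h^{0,1}$ and $h^{0,2}$.

Theorem \ref{main} determines all the cohomology of the pluricanonical bundles up to dimension five, and answers
Question \ref{problem} completely for threefolds.

\begin{cor}\label{pluri}
If $X$ and $Y$ are derived equivalent smooth projective varieties of dimension $n$, then
$$h^i(X,\omega_X^m)=h^i(Y,\omega_Y^m)\quad\text{for all }m\in\ZZ\text{ and }i=0,1,2,n-2,n-1,n.$$
For $n\le5$ this covers every $i$.
\end{cor}
\begin{proof}
Combine the case $p=0$ of Theorem \ref{main} with Serre duality.
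\end{proof}

\begin{cor}\label{threefolds}
In dimension at most three, all the numbers $t^{p,q}_m$ are derived invariants.
\end{cor}
\begin{proof}
Serre duality reads $t^{p,q}_m=t^{n-p,n-q}_{2-m}$. In view of Theorem \ref{main} and Corollary \ref{pluri}, only
$t^{1,2}_m$ for $n=3$ remains. It is the only unknown term in $\chi(X,T_X\otimes\omega_X^m)$, which by
Riemann-Roch depends only on $m$ and on $c_1^3$, $c_1c_2$ and $c_3$. The first two Chern numbers are determined
by the polynomial $\chi(X,\omega_X^m)$, which is invariant by Corollary \ref{pluri}. The third is the Euler
characteristic of Hochschild homology.
\end{proof}

Corollary \ref{threefolds} fails in characteristic $3$, already for $m=1$, by \cite{AB}. Over $\CC$, the general
case of Question \ref{problem} in higher degree remains open.

The difficulty in Theorem \ref{main} is that for $m\neq1$ the groups in \eqref{hkr} are in general not part of a
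Hodge structure on $X$. We locate the Hodge theory on the fibers of a fibration instead. Kawamata's analysis of
the support of the kernel \cite{kawamata}, together with the quotient construction of Campana, shows that open
subsets of $X$ and $Y$ fiber over a common base, with fibers whose canonical bundle is torsion (\S\ref{sec base}).
We then lift the equivalence to cyclic covers which trivialize the canonical bundles of the fibers
(\S\ref{sec covers}). This is a relative form of the lifting theorems of Bridgeland-Maciocia \cite{BM} and
Lombardi-Popa \cite{LP}. Applying Abuaf's signature argument to one simple variation of Hodge structure at a
time, we match the parts of the cohomology of the two families that carry holomorphic forms of the three highest
degrees (\S\ref{sec vhs}). Finally, the theorems of Koll\'ar and Saito on direct images express
$h^i(\omega_X^m)$ and $h^0(\wedge^iT_X\otimes\omega_X^m)$, for $i\le 2$, in terms of these parts alone
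(\S\ref{sec numbers}).

\section{Fibrations attached to an equivalence}\label{sec base}

\noindent
{\bf The support of the kernel.}
From now on we fix an equivalence $\Phi\colon\D(X)\to\D(Y)$, with Fourier-Mukai kernel $\E\in\D(X\times Y)$. We
write $n$ for the common dimension of $X$ and $Y$, let $W\subset X\times Y$ be the support of $\E$, and put
$\LL:=\omega_X\boxtimes\omega_Y^{-1}$. We use the following standard facts; see
\cite[Proposition 5.9, Remark 5.22, Lemmas 6.4 and 6.11]{huybrechts}. The inverse of $\Phi$ has kernel
$\E^\vee\otimes p_Y^*\omega_Y[n]$. There is an isomorphism
$$\theta\colon\E\otimes\LL\stackrel{\simeq}{\longrightarrow}\E.$$
Both projections $W\to X$ and $W\to Y$ are surjective with connected fibers.

The next lemma is due to Kawamata \cite{kawamata}. We recall the construction because it will be used again.

\begin{lemma}\label{det}
If $T$ is a normal variety and $\nu\colon T\to X\times Y$ is a morphism with image in $W$, then $\nu^*\LL$ is
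torsion.
\end{lemma}
\begin{proof}
The image of $\nu$ lies in the support of some $\mathcal{H}^i(\E)$. The quotient $\G$ of
$\nu^*\mathcal{H}^i(\E)$ by its torsion then has rank $r>0$, and is locally free outside codimension two. The
isomorphism $\G\otimes\nu^*\LL\to\G$ induced by $\theta$ has a determinant, which by normality extends to a
trivialization $\delta\colon\nu^*\LL^r\to\OO_T$.
\end{proof}

\begin{lemma}\label{ext}
Let $U\subset Y$ be open, and let $\E_U$ be the restriction of $\E$ to $X\times U$. Then $\End(\E_U)=\OO(U)$, and
$$\Ext^i\big(\E_U,\E_U\otimes(\omega_X^a\boxtimes\omega_U^b)\big)=0\quad\text{for all }i<0\text{ and }a,b\in\ZZ.$$
\end{lemma}
\begin{proof}
Using $\theta$ we may assume $a=0$. Convolution with the invertible kernel $\E$ is an equivalence
$\D(Y\times U)\to\D(X\times U)$, linear over $U$, which takes the structure sheaf of the diagonal of $U$ to
$\E_U$. Both assertions are clear for that sheaf.
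\end{proof}

\noindent
{\bf A common base.}
We need the following theorem of Campana; see \cite{campana} and \cite[Theorem IV.4.16]{kollar_book}. Suppose that
a normal projective variety $X$ is covered by a proper algebraic family of connected closed subsets, and call two
points equivalent if they are joined by a finite chain of members of the family. Then there are a dense open
subset $X^\circ\subset X$ and a proper surjective morphism $X^\circ\to B$ to a variety, each of whose fibers is a
full equivalence class in $X$.

\begin{prop}\label{base}
There exist dense open subsets $X^\circ\subset X$ and $Y^\circ\subset Y$, a smooth affine variety $B$, smooth
projective surjective morphisms with connected fibers
$$f\colon X^\circ\to B\quad\text{and}\quad g\colon Y^\circ\to B,$$
an integer $N>0$, and nowhere vanishing sections $s_X\in H^0(X^\circ,\omega_X^N)$ and
$s_Y\in H^0(Y^\circ,\omega_Y^N)$, such that:

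\noindent
(i) $W\cap(X^\circ\times Y)=W\cap(X\times Y^\circ)\subset X^\circ\times_BY^\circ$.

\noindent
(ii) Let $D_X$ and $D_Y$ be the divisors of the rational sections $s_X$ and $s_Y$ on $X$ and $Y$. If $T$ is a
normal variety and $(\alpha,\beta)\colon T\to X\times Y$ is a morphism taking a dense open subset into
$X^\circ\times_BY^\circ$, then $\alpha^*D_X=\beta^*D_Y$.
\end{prop}

These properties survive replacing $B$ by a non-empty affine open subset, and we do so freely.

\begin{proof}
Apply Campana's theorem to the fibers $W_y\subset X$ of $W\to Y$, and call the resulting morphism
$f\colon X^\circ\to B$. The set $Y^\circ:=\{y\in Y\mid W_y\subset X^\circ\}$ is open because $X$ is proper. Each
$W_y$ is non-empty and lies in a single equivalence class, so
$$W^\circ:=W\cap(X^\circ\times Y)=W\cap(X\times Y^\circ).$$
In particular $Y^\circ$ is non-empty. For $y\in Y^\circ$ let $g(y)$ be the point $f(W_y)$. The graph of $g$ is
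the image of $W^\circ$ under the proper map $f\times\id_Y$, hence is closed in $B\times Y$. It maps bijectively to
$Y^\circ$, and also properly, since $W^\circ\to Y^\circ$ is proper. By Zariski's main theorem $g$ is a morphism,
and it is projective. Its fiber over $b$ is the image of $W\cap(f^{-1}(b)\times Y)$, so it is non-empty and
connected. After shrinking, $B$ is smooth and affine and $f$ and $g$ are smooth. This gives (i).

The fiber product $P^\circ:=X^\circ\times_BY^\circ$ is smooth and irreducible. Let $P$ be the normalization of its
closure in $X\times Y$. We claim that the pullback of $\LL$ to $P$ is torsion. Consider the projective algebraic
sets of chains
$$C_\ell:=\{(x_0,y_0,\dots,x_\ell,y_\ell)\mid(x_j,y_j)\in W\text{ for }j\le\ell,\ (x_{j+1},y_j)\in W\text{ for }j<\ell\}.$$
Their images under $(x_0,y_\ell)$ are countably many closed subsets of $X\times Y$ which cover $P^\circ$, so one
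of them contains $P^\circ$. Hence there is a normal projective variety $T$ with a morphism $T\to C_\ell$ such that
$(x_0,y_\ell)$ induces a surjection $T\to P$. By Lemma \ref{det}, any two consecutive line bundles in the list
$$x_0^*\omega_X,\ y_0^*\omega_Y,\ x_1^*\omega_X,\ \dots,\ y_\ell^*\omega_Y$$
differ by a torsion line bundle on $T$. Thus $\LL$ becomes torsion on $T$. Taking the Stein factorization of
$T\to P$, and the norm along its finite part, we obtain the claim.

Fix $N>0$ and an isomorphism between the pullbacks of $\omega_X^N$ and $\omega_Y^N$ to $P$. Restricting it to
$f^{-1}(g(y))\times\{y\}$ shows that $\omega_X^N$ is trivial on the fibers of $f$. It is therefore pulled back
from $B$, and after shrinking it has a nowhere vanishing section $s_X$ on $X^\circ$. Our isomorphism turns $s_X$
into a nowhere vanishing section of $\omega_Y^N$ on $P^\circ$. This comes from a section $s_Y$ on $Y^\circ$,
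because $P^\circ\to Y^\circ$ is smooth and projective with connected fibers. By construction $D_X$ and $D_Y$ have
the same pullback to $P$. A morphism $(\alpha,\beta)$ as in (ii) lifts to $P$ on a dense open subset, and hence
everywhere, since its source is normal and $P\to X\times Y$ is finite. This proves (ii).
\end{proof}

We write $e:=\dim B$ and $d:=n-e$. Both extremes are allowed: $e=0$ means that $\omega_X$ is torsion, and $d=0$
means that the kernel defines a birational map. Part (ii) is the only information we will need about the
complements of $X^\circ$ and $Y^\circ$.

\section{Derived equivalences of relative canonical covers}\label{sec covers}

\noindent
{\bf Descent to the fiber product.}
Proposition \ref{base} (i) is only a set-theoretic statement. For the canonical fibration, the problem of
descending the kernel to the fiber product was studied by Toda \cite{toda1} and by Lieblich and Olsson \cite{LO}.
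As in \cite{LO}, the key is the vanishing of negative extensions. We use it in the following form.

\begin{lemma}\label{descent}
Let $Z$ be a separated Noetherian scheme, flat over a ring $R$. Let $I\subset R$ be an ideal, and
$\iota\colon Z_I\to Z$ the closed subscheme it defines. Suppose that $\G\in\D(Z)$ satisfies $\Ext^i(\G,\G)=0$ for
$i<0$, and that $I$ maps to zero in $\End(\G)$. Then $\G\simeq\iota_*\PP$ for some $\PP\in\D(Z_I)$.
\end{lemma}
\begin{proof}
We work in the $R$-linear $\infty$-category of quasi-coherent complexes on $Z$; see \cite[\S4.7.1 and
\S7.1.3]{HA} for endomorphism algebras and their truncations. The complex $E=\R\Hom(\G,\G)$ is an associative
$R$-algebra, and $\tau^{\le0}E\to E$ is a morphism of $R$-algebras. By hypothesis $\tau^{\le0}E$ is the ordinary
$R$-algebra $\End(\G)$, and it receives a homomorphism from $R/I$. The resulting morphism $R/I\to E$ makes $\G$ a
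module over $\OO_Z\otimes^{\mathbf L}_RR/I$, which equals $\iota_*\OO_{Z_I}$ by flatness. Since $\iota$ is affine,
such modules are the pushforwards of quasi-coherent complexes on $Z_I$ \cite[\S2.5]{SAG}. Finally, a complex $\PP$
with $\iota_*\PP\simeq\G$ has bounded coherent cohomology because $\G$ does.
\end{proof}

\noindent
{\bf Lifting the kernel.}
Let
$$\pi_X\colon\wX\to X^\circ\quad\text{and}\quad\pi_Y\colon\wY\to Y^\circ$$
be the $\mu_N$-torsors of $N$-th roots of $s_X$ and $s_Y$. The bundle $\pi_X^*\omega_X$ has a tautological
trivialization $\tau_X$, with $\tau_X^N=s_X$ and $\zeta^*\tau_X=\zeta\tau_X$ for $\zeta\in\mu_N$. We define
$\tau_Y$ in the same way. The fibers $\wX_b$ and $\wY_b$ over $b\in B$ are smooth and projective of pure dimension
$d$, and have trivial canonical bundle. They may be disconnected.

The following is a version in families of \cite[Theorem 4.5]{BM} and \cite[Theorem 10]{LP}, and its last step
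follows the method of those papers. The additional issue, treated in Step 1, is that the two covers might a priori
match only after a twist by a torsor on $B$.

\begin{theorem}\label{lift}
There is an object $\PP\in\D(\wX\times_B\wY)$ whose class in the Grothendieck group is invariant under the
diagonal action of $\mu_N$, and whose derived restriction $\PP_b$ to $\wX_b\times\wY_b$ is the kernel of an
equivalence $\D(\wX_b)\to\D(\wY_b)$ for every closed point $b\in B$.
\end{theorem}
\begin{proof}
Write $B=\Spec A$, and let $\E^\circ$ be the restriction of $\E$ to $X^\circ\times Y^\circ$. By Proposition
\ref{base} (i), Lemma \ref{ext} applies to $\E^\circ$. In particular $\End(\E^\circ)=\OO(Y^\circ)=A$.

\noindent
\emph{Step 1.}
We normalize $\theta$. Compose its $N$-th iterate $\E\otimes\LL^N\to\E$ with the trivialization $s_X/s_Y$ of
$\LL^N$ on $X^\circ\times Y^\circ$. The result is an automorphism of $\E^\circ$, that is, a unit $u\in A$. We
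claim that $u$ is constant.

Let $T$ be the normalization of a component of $W$ dominating $X$, and let $r$ and $\delta$ be as in the proof of
Lemma \ref{det}. Taking determinants at the generic point of $T$ gives
$$u^r=\delta^N\big((s_X/s_Y)^r\big).$$
By Proposition \ref{base} (ii), the right hand side has neither zeros nor poles on the projective variety $T$, so
it is constant. As $T$ dominates $B$, the claim follows. Multiplying $\theta$ by a scalar, we assume from now on
that $u=1$.

\noindent
\emph{Step 2.}
Put $\pi:=\pi_X\times\pi_Y$. The trivialization $\tau_X/\tau_Y$ of $\pi^*\LL$ turns $\theta$ into an automorphism
$\vartheta$ of $\pi^*\E^\circ$, and $\vartheta^N=\id$ by Step 1. Idempotents split in the bounded derived category,
so $\pi^*\E^\circ$ is the direct sum of eigenobjects of $\vartheta$, indexed by $\mu_N$. Let $\wE$ be the one with
eigenvalue $1$.

An element $(\zeta,\eta)\in\mu_N\times\mu_N$ pulls $\vartheta$ back to $\zeta\eta^{-1}\vartheta$. Hence the
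diagonal subgroup preserves $\wE$, while each of the two factors permutes the eigenobjects simply transitively. It
follows that
\begin{equation}\label{push}
(\id\times\pi_Y)_*\wE\simeq(\pi_X\times\id)^*\E^\circ\quad\text{and}\quad
(\pi_X\times\id)_*\wE\simeq(\id\times\pi_Y)^*\E^\circ.
\end{equation}
Indeed, the projection $\pi^*\E^\circ\to\wE$ is adjoint to a morphism
$(\pi_X\times\id)^*\E^\circ\to(\id\times\pi_Y)_*\wE$. The pullback of this morphism by $\id\times\pi_Y$ has as
its components the translates of that projection, which are the projections onto all the eigenobjects. So it is an
isomorphism. The second formula is proved symmetrically.

\noindent
\emph{Step 3.}
We apply Lemma \ref{descent} to $\wE$, with $R=A\otimes A$ and $I$ the ideal of the diagonal. The sheaf
$\pi_*\OO$ is a direct sum of line bundles $\omega_X^a\boxtimes\omega_Y^b$. By Lemma \ref{ext} and adjunction,
$\pi^*\E^\circ$ has no negative self-extensions, and neither does its summand $\wE$.

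For $t\in A$, multiplication by $f^*t$ is an endomorphism of $\E^\circ$, so it equals multiplication by $g^*t'$
for some $t'\in A$. The function $f^*t-g^*t'$ then vanishes on the support of $\E^\circ$, which lies in
$X^\circ\times_BY^\circ$ and surjects onto $B$. Hence $t=t'$. Thus $I$ acts as zero on $\E^\circ$, and therefore
on $\wE$. We conclude that
$$\wE\simeq\iota_*\PP,\qquad\text{where }\iota\colon\wX\times_B\wY\to\wX\times\wY.$$
The cohomology sheaves of $\PP$ are those of $\wE$, so up to isomorphism they are preserved by the diagonal
$\mu_N$. The class of $\PP$ is therefore invariant.

\noindent
\emph{Step 4.}
Let $\Phi_b$ be the functor with kernel $\PP_b$. Since the fibers have trivial canonical bundle, the functor
$\Psi_b$ with kernel $\PP_b^\vee[d]$ is both left and right adjoint to it. Denote by
$\epsilon_X\colon\wX_b\to X$ and $\epsilon_Y\colon\wY_b\to Y$ the natural finite morphisms. We have
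\begin{equation}\label{commute}
\epsilon_{Y*}\circ\Phi_b\simeq\Phi\circ\epsilon_{X*}\quad\text{and}\quad
\epsilon_{X*}\circ\Psi_b\simeq\Phi^{-1}\circ\epsilon_{Y*}.
\end{equation}
The first isomorphism follows from base change, the first formula in \eqref{push}, and Proposition \ref{base}
(i). The second follows in the same way from the dual of the second formula in \eqref{push}. Here one uses that
$\pi_Y^*\omega_Y$ is trivial, and that $\wE^\vee[n]\simeq\iota_*(\PP^\vee\otimes\omega_B^{-1})[d]$ by Grothendieck
duality.

Let $x\in\wX_b$ be a closed point. By \eqref{commute}, the pushforward of $\Psi_b\Phi_b(\OO_x)$ to $X$ is a
skyscraper sheaf of length one. As $\epsilon_X$ is finite, $\Psi_b\Phi_b(\OO_x)$ is itself such a sheaf. The unit
$\OO_x\to\Psi_b\Phi_b(\OO_x)$ is non-zero, because $\Phi_b(\OO_x)\neq0$, and so it is an isomorphism. The sheaves
$\OO_x$ form a spanning class, hence $\Phi_b$ is fully faithful \cite[Proposition 1.49]{huybrechts}. By symmetry
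its adjoint $\Psi_b$ is fully faithful as well, so $\Phi_b$ is an equivalence.
\end{proof}

\section{Comparison of variations of Hodge structure}\label{sec vhs}

In this section a \emph{variation} is a polarizable variation of rational Hodge structure on $B$ with an action of
$\mu_N$. The variations of a given weight form a semisimple abelian category. Let $\HH^k_X$ be the variation with
fibers $H^k(\wX_b,\QQ)$. We define
$$\TT^k_X\subset\HH^k_X$$
as the sum of the simple subvariations whose Hodge component of type $(k,0)$ is non-zero. It is a direct summand,
it contains the whole $(k,0)$ component, and it vanishes unless $0\le k\le d$. We define $\TT^k_Y\subset\HH^k_Y$
in the same way.

The signature computation in the next proof is that of \cite{abuaf1}, carried out on each isotypic component.

\begin{prop}\label{vhs}
There are isomorphisms of variations $\TT^k_X\simeq\TT^k_Y$ for $k=d,\,d-1,\,d-2$.
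\end{prop}
\begin{proof}
Multiply the Chern character of $\PP$ by the square root of the relative Todd class of $\wX\times_B\wY$ over $B$.
This class is invariant under the diagonal $\mu_N$, and restricts on each fiber to the Mukai vector of $\PP_b$. It
therefore defines a $\mu_N$-equivariant map of rational local systems
$$\varphi\colon\bigoplus_\ell\HH^\ell_X\longrightarrow\bigoplus_\ell\HH^\ell_Y,$$
whose components are morphisms of variations $\HH_X^\ell\to\HH_Y^{\ell+2j}(j)$. On the fiber over $b$ it is the
cohomological transform of the equivalence in Theorem \ref{lift}. Hence $\varphi$ is bijective, it preserves the
difference $p-q$ of the Hodge indices, and it preserves the Mukai pairing; see \cite{caldararu} and
\cite[Propositions 5.33, 5.39 and 5.44]{huybrechts}. Since $\varphi$ is real and the fibers have $c_1=0$, it also
preserves the sesquilinear form
$$\langle v,w\rangle:=\int v^\vee\wedge\overline w,\qquad\text{where }v^\vee=(\sqrt{-1})^{\ell}v\text{ for }v\in H^\ell.$$

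Fix a simple variation $\WW$ of weight $k$ whose $(k,0)$ component has rank $r>0$, and let $a_j=a_j(X)$ be the
multiplicity of $\WW(-j)$ in $\HH_X^{k+2j}$. We have to prove that $a_0(X)=a_0(Y)$. Since $\WW(-j)$ has a non-zero
component of type $(k+j,j)$, we have $a_j=0$ unless $0\le j\le d-k$. The pullback $L$ of an ample class on $X$ is
$\mu_N$-invariant and ample on the fibers, so hard Lefschetz gives $a_j=a_{d-k-j}$.

Let $\HH_X[\WW]$ be the sum of the isotypic components of all the Tate twists of $\WW$. The isomorphism $\varphi$
respects the decomposition by simple variations up to Tate twist, so it maps $\HH_X[\WW]$ onto $\HH_Y[\WW]$. Thus
$\sum_ja_j$ is the same for $X$ and $Y$. This sum is $a_0$ for $k=d$ and $2a_0$ for $k=d-1$, which settles those
two cases.

For $k=d-2$ the sum is $2a_0+a_1$, and we need a second relation. Fix $b\in B$. The part of the complexified fiber
of $\HH_X[\WW]$ on which $p-q=d-2$ is
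$$U=U_0\oplus U_1\oplus U_2,\qquad U_j\subset H^{d-2+j,\,j}(\wX_b),\qquad\dim U_j=ra_j.$$
The form $\langle\ ,\ \rangle$ is Hermitian on $U$, and $\varphi$ maps $U$ isometrically onto its analogue for
$Y$. For degree reasons $U_0$ and $U_2$ are isotropic and orthogonal to $U_1$. The classes in $U_0$ are primitive
and $U_2=L^2U_0$, so these two spaces are perfectly paired by the Hodge-Riemann relations. Hence $U_0\oplus U_2$
has signature zero.

The space $U_1$ is the orthogonal sum of $LU_0$, of dimension $ra_0$, and of its primitive part, of dimension
$r(a_1-a_0)$. By the Hodge-Riemann relations, the form is definite of sign $\varepsilon=(-1)^{d(d-1)/2}$ on the
first summand, and definite of sign $-\varepsilon$ on the second. The signature of $U$ is therefore
$\varepsilon r(2a_0-a_1)$. So both $2a_0+a_1$ and $2a_0-a_1$ agree for $X$ and $Y$, and then so does $a_0$.
\end{proof}

\section{Polyvector fields and pluricanonical cohomology}\label{sec numbers}

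\noindent
{\bf Direct images of differential forms.}
We first recall what we need from Saito's theory. Let $S$ be a smooth projective variety of dimension $e$. Let
$\TT$ be a polarizable variation of rational Hodge structure of weight $k$ on a dense open subset $S^\circ$, with
quasi-unipotent local monodromy; the last condition holds for all summands of geometric variations. Then $\TT$
extends functorially to a Hodge module $\IC(\TT)$ with strict support $S$ \cite[Theorem 3.21]{saito2}. We use
right $\mathcal D$-modules. The graded de Rham complex $\gr^F_{-p}\DR\IC(\TT)$ is a complex of coherent sheaves in
degrees $-e,\dots,0$, and over $S^\circ$ its term of degree $c-e$ is $\Omega^c_S\otimes\TT^{p-c,\,k-p+c}$. We set
$$\K^c(\TT):=\mathcal H^{c-e}\big(\gr^F_{-k-c}\DR\IC(\TT)\big).$$
This coherent sheaf on $S$ is functorial in $\TT$, and vanishes unless $0\le c\le e$. Over $S^\circ$ it is a
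subquotient of $\Omega^c_S\otimes\TT^{k,0}$.

Now let $V$ be smooth and projective of pure dimension $n=d+e$. Let $\psi\colon V\to S$ be surjective on each
component of $V$ and smooth over $S^\circ$, and put $\HH^k:=R^k\psi_*\QQ|_{S^\circ}$. Saito's direct image theorem
\cite[Th\'eor\`eme 5.3.1 and 2.3.7]{saito1} gives a decomposition
\begin{equation}\label{saito}
\R\psi_*\Omega^p_V\simeq\bigoplus_j\gr^F_{-p}\DR(\M_j)[p-n-j],\qquad\M_j:=\mathcal H^j\psi_*\QQ^H_V[n].
\end{equation}
The Hodge module $\M_j$ is canonically the direct sum of $\IC(\HH^{d+j})$ and a module supported on
$S\setminus S^\circ$. The isomorphism \eqref{saito} splits the canonical filtration induced by the truncations of
$\psi_*\QQ^H_V[n]$.

The following lemma is a consequence of this theory. Part (ii) goes back to Koll\'ar \cite{kollar2} and Saito, and
the argument for (i) is of the kind used by Kebekus and Schnell \cite{KS}.

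\begin{lemma}\label{images}
Suppose that a finite group $G$ acts on $V$ and $S$, preserving $S^\circ$, and that $\psi$ is equivariant. For
each $k$, let $\TT^k\subset\HH^k$ be a $G$-equivariant direct summand containing the whole $(k,0)$ component. Then
for every $G$-equivariant line bundle $M$ on $S$ and every $i\ge0$ there are isomorphisms of representations of
$G$:
\begin{align*}
\text{\rm(i)}&&H^0(V,\Omega_V^{n-i}\otimes\psi^*M)&\simeq\bigoplus_{j=0}^iH^0\big(S,\K^{e-i+j}(\TT^{d-j})\otimes M\big),\\
\text{\rm(ii)}&&H^i(V,\omega_V\otimes\psi^*M)&\simeq\bigoplus_{j=0}^iH^{i-j}\big(S,\K^{e}(\TT^{d-j})\otimes M\big).
\end{align*}
\end{lemma}
\begin{proof}
(i) Take $\mathcal H^0$ in \eqref{saito} with $p=n-i$, and replace $j$ by $-j$. We obtain a $G$-stable filtration
of $\psi_*\Omega_V^{n-i}$ with graded pieces
$$\mathcal H^{j-i}\big(\gr^F_{i-n}\DR(\M_{-j})\big).$$
The filtration is split, and by averaging it is split equivariantly. Since $\psi_*\Omega_V^{n-i}$ is torsion-free,
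any direct summand of it which vanishes on $S^\circ$ is zero. This eliminates the part of $\M_{-j}$ supported on
$S\setminus S^\circ$. It also eliminates the extension of any summand of $\HH^{d-j}$ without a $(d-j,0)$
component; this applies to a complement of $\TT^{d-j}$, and to all of $\HH^{d-j}$ when $j<0$. What remains is an
equivariant isomorphism
$$\psi_*\Omega_V^{n-i}\simeq\bigoplus_{j\ge0}\K^{e-i+j}(\TT^{d-j}),$$
in which the terms with $j>i$ vanish.

(ii) For $p=n$, the complex $\gr^F_{-n}\DR(\M_j)$ is the single sheaf $F_{-n}\M_j$ in degree zero. So
\eqref{saito} says that $R^j\psi_*\omega_V=F_{-n}\M_j$, and that the Leray spectral sequence of
$\omega_V\otimes\psi^*M$ degenerates. The sheaf $R^j\psi_*\omega_V$ is torsion-free \cite[Theorem 2.1]{kollar1},
and on $S^\circ$ it is the $(d,j)$ component of $\HH^{d+j}$ tensored with $\omega_S$. Hard Lefschetz for a
$G$-invariant ample class identifies $\HH^{d+j}$ equivariantly with $\HH^{d-j}(-j)$, and the $(d,j)$ component
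with the $(d-j,0)$ component. Discarding summands as in (i), we get an equivariant isomorphism
$$R^j\psi_*\omega_V\simeq F_{j-n}\IC(\TT^{d-j})=\K^e(\TT^{d-j}).$$
The assertion follows, since the Leray spectral sequence is equivariant and representations of $G$ are
semisimple.
\end{proof}

\noindent
{\bf Invariance of the outer summands.}
We can now prove the main comparison. It is slightly stronger than what is needed for Theorem \ref{main}.

\begin{theorem}\label{outer}
Let $X$ and $Y$ be derived equivalent smooth projective varieties of dimension $n$, and let $d$ be the dimension
of the fibers in Proposition \ref{base}. If $i\le2$ or $d\le2$, then for all $m\in\ZZ$
$$h^i(X,\omega_X^m)=h^i(Y,\omega_Y^m)\quad\text{and}\quad
h^0(X,\Omega_X^{n-i}\otimes\omega_X^m)=h^0(Y,\Omega_Y^{n-i}\otimes\omega_Y^m).$$
\end{theorem}
\begin{proof}
We compute both sides on a single cover of the base.

\noindent
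\emph{Step 1.}
Choose a multisection of $\wX\times_B\wY\to B$ and pass to its Galois closure. After shrinking $B$, this gives a
connected finite \'etale Galois cover $S^\circ\to B$, with group $\Gamma$, and $B$-morphisms $S^\circ\to\wX$ and
$S^\circ\to\wY$. By equivariant resolution of singularities, $S^\circ$ has a smooth projective
$\Gamma$-equivariant compactification $S$ on which the induced maps extend to morphisms
$$\alpha\colon S\to X\quad\text{and}\quad\beta\colon S\to Y.$$
Pulling back $\tau_X$ gives a rational section of $\alpha^*\omega_X$. Its divisor $D$ satisfies
$ND=\alpha^*D_X$. Proposition \ref{base} (ii), applied to $(\alpha\circ\gamma,\beta)$, shows that
$N\gamma^*D=\beta^*D_Y$ for every $\gamma\in\Gamma$. Hence $D$ is $\Gamma$-invariant, and
\begin{equation}\label{divisor}
\alpha^*D_X=ND=\beta^*D_Y.
\end{equation}

\noindent
\emph{Step 2.}
Put $G:=\mu_N\times\Gamma$, acting on $S$ through $\Gamma$. The morphism $\wX\times_BS^\circ\to X^\circ$ is a
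$G$-torsor. Choose a smooth projective $G$-equivariant compactification $V$ of $\wX\times_BS^\circ$ on which the
two projections extend to morphisms
$$\rho\colon V\to X\quad\text{and}\quad\psi\colon V\to S.$$
By properness $\psi^{-1}(S^\circ)=\wX\times_BS^\circ$. We regard $\tau_X$ as a rational section of
$\rho^*\omega_X$. Applying Proposition \ref{base} (ii) to $(\rho,\beta\circ\psi)$ on each component of $V$, and
then \eqref{divisor}, we find
$$N\,{\rm div}(\tau_X)=\rho^*D_X=\psi^*\beta^*D_Y=N\psi^*D.$$
The section $\tau_X$ is fixed by $\Gamma$, and $\zeta^*\tau_X=\zeta\tau_X$ for $\zeta\in\mu_N$. Multiplication by
$\tau_X$ is therefore a $G$-equivariant isomorphism
\begin{equation}\label{pullback}
\psi^*M\simeq\rho^*\omega_X.
\end{equation}
Here $M$ is $\OO_S(D)$, with its natural $\Gamma$-linearization and with $\zeta^*$ acting as multiplication by
$\zeta$. Since \eqref{divisor} is symmetric, the same construction for $Y$ yields \eqref{pullback} with the
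\emph{same} equivariant line bundle $M$.

\noindent
\emph{Step 3.}
We have $(\rho_*\Omega_V^p)^G=\Omega_X^p$ for all $p$. Indeed, an invariant form descends over $X^\circ$, where it
equals its trace divided by $|G|$. The trace is regular in codimension one, because $\rho$ is finite there, and
hence it is regular everywhere. Moreover $R^j\rho_*\omega_V=0$ for $j>0$ by Grauert-Riemenschneider vanishing.
With \eqref{pullback} and the projection formula, this gives
\begin{align*}
H^0(X,\Omega_X^{n-i}\otimes\omega_X^m)&\simeq H^0(V,\Omega_V^{n-i}\otimes\psi^*M^m)^G,\\
H^i(X,\omega_X^{m})&\simeq H^i(V,\omega_V\otimes\psi^*M^{m-1})^G.
\end{align*}
Apply Lemma \ref{images}, taking for $\TT^k$ the pullback of $\TT^k_X$ to $S^\circ$. It shows that the dimensions
of both spaces are determined by the $G$-variety $S$, the equivariant line bundle $M$, and the variations
$\TT_X^{d-j}$ with $0\le j\le\min(i,d)$. The same formulas hold for $Y$. As $\min(i,d)\le2$, Proposition \ref{vhs}
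identifies the variations on the two sides, together with their $\mu_N$-actions. Their pullbacks to $S^\circ$ are
then $G$-equivariantly isomorphic, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\wedge^iT_X\simeq\Omega_X^{n-i}\otimes\omega_X^{-1}$, Theorem \ref{outer} gives the invariance of
$t^{0,i}_m$ and $t^{i,0}_m$ for $i\le2$ and all $m$. The sum $t^{0,2}_m+t^{1,1}_m+t^{2,0}_m$ is invariant by
\eqref{hkr} and Orlov's theorem. Hence so is $t^{1,1}_m$.
\end{proof}

\emph{Remark.}
The case $d\le2$ of Theorem \ref{outer} gives the invariance of $t^{0,i}_m$ and $t^{i,0}_m$ for \emph{all} $i$ and
$m$. By \eqref{pullback}, it applies whenever $c_1(X)^{n-2}\neq0$ in rational cohomology, and whenever $\omega_X$
or $\omega_X^{-1}$ has Iitaka dimension at least $n-2$. In general, the restriction $i\le2$ in Theorem \ref{outer}
comes only from Proposition \ref{vhs}. For $k=d-3$, the argument given there determines $a_0+a_1$ but not $a_0$.

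\medskip

Theorem \ref{main} says that the Kuranishi spaces of $X$ and $Y$ have the same embedding dimension. In particular
they are isomorphic as germs when both are smooth. Our proof produces no map between them, and leaves the
obstructed case open.

\begin{question}
Do the Kuranishi spaces of derived equivalent smooth projective varieties always have the same dimension? If one of
them is smooth, is the other?
\end{question}

\end{document}
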